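\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\res}{\restriction}
\newcommand{\R}{\mathrel{R}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\MRP}{\mathrm{MRP}}
\newcommand{\OGA}{\mathrm{OGA}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hht}{ht}

\title{PFA($T^*$), open graphs and the failure of mapping reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
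Let $\PFA(T^*)$ be Krueger's forcing axiom for an almost Suslin tree $T^*$. Martínez-Ranero and Polymeris stated that it implies both the Open Graph Axiom ($\OGA$) and the Mapping Reflection Principle ($\MRP$). We give a short proof of the first implication. The second is incorrect: for every $T^*$, we show that $\PFA(T^*)$ implies the \emph{failure} of $\MRP$, and we prove a restricted form of $\MRP$ in its place. We also reprove their two results on club isomorphisms, the negative one by a much shorter argument.
\end{abstract}

\maketitle

The Proper Forcing Axiom makes every Aronszajn tree special, so it rules out \emph{almost Suslin} trees, the Aronszajn trees in which every antichain occupies a nonstationary set of levels. Krueger \cite{Kr20} fixed one such tree $T^*$ and restricted the axiom to the proper posets that keep $T^*$ almost Suslin. He proved that the resulting axiom $\PFA(T^*)$ is consistent relative to a supercompact cardinal. He asked whether it implies $\OGA$ and $\MRP$, and he recorded Moore's question of whether it makes all normal almost Suslin trees club-isomorphic.

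Martínez-Ranero and Polymeris \cite{MP} responded with four assertions: $\PFA(T^*)$ implies $\MRP$; it implies $\OGA$; it implies that normal special Aronszajn trees are club-isomorphic; and it does not imply the same for normal almost Suslin trees.

We prove the last three at full strength. We do not prove the first, because \emph{it is false unless $\PFA(T^*)$ is inconsistent}: by Theorem~\ref{thm:notmrp}, $\PFA(T^*)$ refutes $\MRP$. Remark~\ref{rmk:gap} locates the gap in \cite{MP}. Proposition~\ref{prop:weakmrp} recovers reflection under an extra hypothesis, one that holds at club many terms of any reflecting sequence.

The proof of $\OGA$ in \cite{MP} builds Skolem hulls into Todorcevic's side condition poset, and then relies on Fubini powers of a coideal and on a quoted lemma about them. We keep its idea of using a larger model that contains the relevant node of $T^*$, but we observe that this model is needed only to choose one vertex of the generic condition. The poset then needs no modification, and one elementary lemma handles both extension and amalgamation. For Moore's question, \cite{MP} uses coherent trees and a long $\diamondsuit$ construction. We note that any two Suslin trees with special product suffice. For special trees our argument is essentially that of \cite{MP}, made self-contained.

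Section~\ref{sec:prelim} collects the background and a test for genericity used throughout. Sections~\ref{sec:mrp}, \ref{sec:oga} and~\ref{sec:club} treat $\MRP$, $\OGA$ and club isomorphisms, and can be read independently of each other.

\section{Preliminaries}\label{sec:prelim}

For a tree $T$, we write $T_\alpha$ for its $\alpha$-th level, $T\res A$ for the union of the levels indexed by $A$, and $t\res\alpha$ for the node of height $\alpha$ below or equal to $t$. An antichain is \emph{stationary} if its set of heights is stationary. We use the following classical result.

\begin{theorem}[Baumgartner, Malitz and Reinhardt \cite{BMR}]\label{thm:bmr}
Let $T$ be an Aronszajn tree.
\begin{enumerate}
\item Every uncountable family of pairwise disjoint finite subsets of $T$ has an infinite subfamily in which nodes from different members are incomparable.
\item The poset of finite partial maps $T\to\omega$ that are one-to-one on chains is ccc.
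\end{enumerate}
\end{theorem}

Clause (1) is usually stated with a subfamily of size two. The form above follows by the Dushnik--Miller relation $\omega_1\to(\omega_1,\omega)^2$.

From now on $T^*$ is an almost Suslin tree with order $<$. Write $y<^-t$ if $\hht(y)<\hht(t)$ and $y\not<t$. The letter $R$ always denotes $<$ or $<^-$. For a countable elementary submodel $M$, put $\delta_M=M\cap\omega_1$.

\begin{lemma}[{\cite[Lemma 1.5]{Kr20}}]\label{lem:reflect}
Let $M\prec H(\lambda)$ be countable with $T^*\in M$, and let $B\in M$ be a subset of $T^*$. If $t\in B$ has height $\delta_M$, then $y\R t$ for some $y\in B\cap M$.
\end{lemma}

\begin{proof}
All nodes of height less than $\delta_M$ are in $M$. So if the conclusion fails, then $t$ belongs to $B'=\{z\in B:\text{no $y\in B$ satisfies $y\R z$}\}$. As $B'\in M$, its set of heights is stationary. If $R$ is $<$, then $B'$ is an antichain. If $R$ is $<^-$, then nodes of $B'$ of different heights are comparable, which gives an uncountable chain. Both are impossible.
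\end{proof}

\begin{definition}[\cite{Kr20}]
An $(M,\P)$-generic condition $q$ is \emph{$(M,\P,T^*)$-generic} if, for every $t\in T^*_{\delta_M}$, every $R$ and every name $\dot A\in M$ for a subset of $T^*$,
\[
q\Vdash\text{``if $t\in\dot A$, then $y\R t$ for some $y\in\dot A$''}.
\]
The poset $\P$ is \emph{$T^*$-proper} if, for all large regular $\lambda$ and club many countable $M\prec H(\lambda)$, each $p\in\P\cap M$ has such an extension $q$. The axiom $\PFA(T^*)$ says that any $\aleph_1$ dense subsets of a $T^*$-proper poset are met by a filter.
\end{definition}

By \cite[Proposition 2.5]{Kr20}, this agrees with the description in the introduction.

\begin{theorem}[{\cite[Theorem 2.6]{Kr20}}]\label{thm:con}
If there is a supercompact cardinal, then in some proper forcing extension $T^*$ is still almost Suslin and $\PFA(T^*)$ holds.
\end{theorem}

A \emph{task} for $M$ and $\P$ is a triple $(\vec D,t,R)$, where $\vec D=\langle D_y:y\in T^*\rangle\in M$ is a family of subsets of $\P$ and $t\in T^*_{\delta_M}$.

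\begin{lemma}\label{lem:test}
Suppose that for every task $(\vec D,t,R)$ and every $r\le q$ in $D_t$, there are $y\R t$ and $s\in D_y\cap M$ compatible with $r$. Then $q$ is $(M,\P,T^*)$-generic.
\end{lemma}

\begin{proof}
For a dense set $D\in M$, take $D_y=D$. For a name $\dot A\in M$, take $D_y=\{s:s\Vdash y\in\dot A\}$.
\end{proof}

In each argument, $\theta$ is a regular cardinal such that $H(\theta)$ contains $T^*$ and the other objects fixed at the outset. A \emph{model} is a countable elementary submodel of $H(\theta)$ containing these objects. When we verify $T^*$-properness, $M$ is a countable elementary submodel of a much larger $H(\lambda)$ containing these objects, $H(\theta)$ and $\P$. Thus $M\cap H(\theta)$ is a model. If $K$ is a model with $M\cap H(\theta)\in K$, then $K$ includes the countable sets $M\cap H(\theta)$ and $T^*_{\delta_M}$. Hence
\begin{equation}\label{eq:next}
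W_t\in K\quad\text{whenever }\langle W_y:y\in T^*\rangle\in M\cap H(\theta)\text{ and }t\in T^*_{\delta_M}.
\end{equation}

\section{Mapping reflection principle}\label{sec:mrp}

Here we show that $\PFA(T^*)$ is incompatible with Moore's principle \cite{Mo}. For an uncountable set $X$, give $[X]^\omega$ the topology with basic open sets $[a,Y]=\{Z\in[X]^\omega:a\subseteq Z\subseteq Y\}$, where $a$ is finite and $Y\in[X]^\omega$.

\begin{definition}
Let $[X]^\omega\in H(\theta)$. An \emph{open stationary set mapping} $\Sigma$ assigns, to each $N$ in a club of countable elementary submodels of $H(\theta)$ containing $[X]^\omega$, an open set $\Sigma(N)\subseteq[X]^\omega$ that meets $\mathcal E\cap N$ for every club $\mathcal E\in N$ of $[X]^\omega$. A \emph{reflecting sequence} is a continuous $\in$-chain $\langle N_\xi:\xi<\omega_1\rangle$ in $\dom(\Sigma)$ such that for each limit $\nu$ there is $\nu_0<\nu$ with $N_\xi\cap X\in\Sigma(N_\nu)$ whenever $\nu_0<\xi<\nu$. The principle $\MRP$ says that every such $\Sigma$ has a reflecting sequence.
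\end{definition}

Fix a node $x_\xi\in T^*_\xi$ for each $\xi<\omega_1$. For $z\in T^*$ let
\[
b(z)=\{y:y<z\},\qquad L(z)=\{\xi:b(x_\xi)\subseteq b(z)\}\subseteq\hht(z)+1.
\]
Call $\xi$ and $\eta$ \emph{aligned} if one of $b(x_\xi)$, $b(x_\eta)$ includes the other. Any two members of $L(z)$ are aligned. The sets $b(z)$ form an Aronszajn tree under inclusion, so no uncountable set of ordinals is pairwise aligned.

The poset in the next proof is a variant, with side conditions, of Baumgartner's forcing for adding a club with finite conditions \cite{Ba}.

\begin{lemma}\label{lem:club}
Under $\PFA(T^*)$ there is a club $C\subseteq\omega_1$ such that $C\cap L(z)$ is closed for every $z\in T^*$.
\end{lemma}

\begin{proof}
Let $\P$ consist of the pairs $p=(\cN_p,\cF_p)$ such that:
\begin{itemize}
\item $\cN_p$ is a finite $\in$-chain of models;
\item $\cF_p$ is a finite family of sets of the form $(\alpha,\beta]$ or $L(z)\setminus\alpha$, where $\alpha,\beta<\omega_1$ and $z\in T^*$;
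\item the set $c_p=\{\delta_N:N\in\cN_p\}$ is disjoint from $\bigcup\cF_p$.
\end{itemize}
The order is reverse inclusion in both coordinates. If $N$ is a model and $p\in N$, then $\bigcup\cF_p\subseteq\delta_N$, so $N$ can be added to $\cN_p$.

\smallskip
\emph{The poset is $T^*$-proper.} Given $p\in M$, obtain $q$ by adding $M\cap H(\theta)$, and put $\delta=\delta_M$. Let $(\vec D,t,R)$ be a task and let $r\le q$ be in $D_t$. Put $\bar r=(\cN_r\cap M,\cF_r\cap M)$. Then $\bar r\in M$ and $c_{\bar r}=c_r\cap\delta$.

No member of $\cF_r$ contains the ordinal $\delta$. Hence an interval in $\cF_r$ with a point below $\delta$ ends below $\delta$, and so belongs to $M$. The members of $\cF_r\setminus M$ with a point below $\delta$ can therefore be listed as $L(z_i)\setminus\alpha_i$ for $i<k$, where $\alpha_i<\delta$ and $\delta\notin L(z_i)$. Choose $v<x_\delta$ outside every $b(z_i)$. Then $v\in M$, and
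\begin{equation}\label{eq:v}
v<x_\xi\quad\text{implies}\quad\xi\notin L(z_i)\text{ for all }i<k.
\end{equation}

Let $W_y=\{c_s\setminus c_{\bar r}:s\in D_y,\ s\le\bar r\}$, and consider this property of a node $y$:
\begin{itemize}
\item[$(*)$] there is $\xi$ with $v<x_\xi$ such that, for every $\gamma<\omega_1$, some $w\in W_y$ satisfies $w\cap\gamma\subseteq\{\xi\}$.
\end{itemize}
We check that $t$ satisfies $(*)$ with $\xi=\delta$. We have $c_r\setminus\delta\in W_t$, which suffices if $c_r\setminus\delta=\{\delta\}$. Otherwise let $K$ be the model following $M\cap H(\theta)$ in $\cN_r$. By \eqref{eq:next}, $K$ contains $W_t$ as well as $\delta$, so the least $\gamma$ without a witness would lie in $K$. But $c_r\setminus\delta$ is a witness for every $\gamma<\delta_K$.

By Lemma~\ref{lem:reflect}, some $y\R t$ satisfies $(*)$, with a witness $\xi\in M$. There are $w_0,\dots,w_k\in W_y$ such that, for $j\ne j'$, no member of $w_j\setminus\{\xi\}$ is aligned with a member of $w_{j'}\setminus\{\xi\}$. Indeed, if some $w\in W_y$ is a subset of $\{\xi\}$, we repeat it. Otherwise $(*)$ gives uncountably many pairwise disjoint sets $w\setminus\{\xi\}$, and we apply Theorem~\ref{thm:bmr}(1) to the tree of the sets $b(z)$. By elementarity we may take the $w_j$ in $M$.

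Each of the $k$ sets $L(z_i)$ meets $w_j\setminus\{\xi\}$ for at most one $j$. So by \eqref{eq:v}, some $w_j$ misses every $L(z_i)$. Take $s\in D_y\cap M$ with $s\le\bar r$ and $c_s=c_{\bar r}\cup w_j$. Then $c_s\subseteq\delta$. It misses the members of $\cF_r\cap M$ because $s\le\bar r$, and the other members of $\cF_r$ by the choice of $w_j$. Also $c_r$ misses $\bigcup\cF_s$, because $\bigcup\cF_s\subseteq\delta$ and $c_r\cap\delta\subseteq c_s$. Finally $\cN_s\cup\cN_r$ is an $\in$-chain, as $\cN_r\cap M\subseteq\cN_s\subseteq M$. So $s$ and $r$ are compatible, and Lemma~\ref{lem:test} applies.

\smallskip
\emph{The club.} Each of the following requirements on $p$ defines a dense set:
\begin{enumerate}
\item[(a)] for $\gamma<\omega_1$: $c_p\not\subseteq\gamma$;
\item[(b)] for a limit $\beta<\omega_1$: either $\beta\in c_p$, or $(\alpha,\beta]\in\cF_p$ for some $\alpha<\beta$;
\item[(c)] for $z$ of limit height $\beta$ with $\beta\notin L(z)$: $L(z)\setminus\alpha\in\cF_p$ for some $\alpha<\beta$.
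\end{enumerate}
For (a), add a model. For (b) and (c), use any $\alpha<\beta$ above $c_p\cap\beta$. Let $G$ be a filter meeting these sets, and let $C=\bigcup_{p\in G}c_p$. By (a) and (b), $C$ is a club. Suppose that $\beta$ is a limit point of $C\cap L(z)$ and $\beta\notin L(z)$. Since $L(z\res\beta)=L(z)\cap(\beta+1)$, requirement (c) for $z\res\beta$ shows that $C\cap L(z)\cap\beta$ is bounded in $\beta$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:notmrp}
$\PFA(T^*)$ implies that $\MRP$ fails, already for $X=\omega_1$.
\end{theorem}

\begin{proof}
Take $C$ from Lemma~\ref{lem:club}. For each model $N$ containing $C$, $[\omega_1]^\omega$ and $\langle x_\xi:\xi<\omega_1\rangle$, let
\[
\Sigma(N)=\{Y\in[\omega_1]^\omega:\sup Y\notin C\cap L(x_{\delta_N})\}.
\]
If $Y\in\Sigma(N)$, then for some $\eta\in Y$ the interval of ordinals $[\eta,\sup Y]$ misses the closed set $C\cap L(x_{\delta_N})$. Then $[\{\eta\},Y]\subseteq\Sigma(N)$, so $\Sigma(N)$ is open. A club $\mathcal E\in N$ of $[\omega_1]^\omega$ contains uncountably many limit ordinals. Two of them are not aligned, and two such can be found in $N$. One of these is outside $L(x_{\delta_N})$, and so lies in $\Sigma(N)\cap\mathcal E\cap N$. Thus $\Sigma$ is an open stationary set mapping.

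Suppose that $\langle N_\xi:\xi<\omega_1\rangle$ is a reflecting sequence. The ordinals $\delta_\xi=N_\xi\cap\omega_1$ form a continuous increasing sequence in $C$. By Fodor's lemma, a single $\nu_0$ works for all $\nu$ in a stationary set $\Gamma$ of limit ordinals above $\nu_0$. For $\xi<\nu$ in $\Gamma$ we get $\delta_\xi\notin L(x_{\delta_\nu})$, and hence $x_{\delta_\xi}\not<x_{\delta_\nu}$. So $\{x_{\delta_\nu}:\nu\in\Gamma\}$ is a stationary antichain of $T^*$, a contradiction.
\end{proof}

\begin{rmk}\label{rmk:gap}
In the notation of \cite{MP}, the proof of Theorem 2.7 there asserts that $q\le(f_{p_n},F_{p_n}\cup G(n))$. By the definition of the order, this requires $F_{p_n}\cup G(n)$ to belong to every model that $q$ adds to $p_n$, and in particular to $M$. But $G(n)$ is chosen using a node of height $\delta_M$, which is outside $M$, and nothing in the construction puts $G(n)$ into these models.
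\end{rmk}

Reflection can be recovered if stationarity is required to take the tree into account. The rest of this section is not used later.

\begin{definition}\label{def:tstat}
An open stationary set mapping $\Sigma$, defined on models containing $T^*$, is \emph{$T^*$-stationary at $N$} if the following holds. Whenever $t\in T^*_{\delta_N}$ and $(N\cap X,t)\in\cS\in N$, there is $(Y,z)\in\cS\cap N$ with $Y\in\Sigma(N)$ and $z<t$.
\end{definition}

If $\langle N_\xi:\xi<\omega_1\rangle$ is a reflecting sequence, then $\Sigma$ is $T^*$-stationary at $N_\nu$ for club many $\nu$. To see this, let $\nu=\delta_M$, where $M$ contains the sequence, and apply Lemma~\ref{lem:reflect} to $\{z:\hht(z)>\nu_0,\ (N_{\hht(z)}\cap X,z)\in\cS\}$.

\begin{proposition}\label{prop:weakmrp}
Assume $\PFA(T^*)$. If $\Sigma$ is $T^*$-stationary at every member of its domain, then it has a reflecting sequence.
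\end{proposition}

\begin{proof}
We follow Moore's proof from $\PFA$ \cite{Mo}. His poset $\P$ consists of the sequences $p=\langle p(\xi):\xi\le\alpha_p\rangle$, with $\alpha_p<\omega_1$, that obey the requirements on a reflecting sequence. It is ordered by end-extension. He shows that each set $\{p:\alpha_p\ge\alpha\}$ is dense, so we need only prove $T^*$-properness. Let $N=M\cap H(\theta)$. The \emph{new traces} of an extension $s\le p$ are the sets $s(\xi)\cap X$ with $\alpha_p<\xi\le\alpha_s$.

We claim that for each $p\in\P\cap M$ and each task $(\vec D,t,R)$ there is $s\le p$ in $M$, with new traces in $\Sigma(N)$, such that either $s$ has no extension in $D_t$, or $s\in D_y$ for some $y\R t$. For finite $a\subseteq X$, let $B_a$ be the set of $y$ such that $p$ has an extension in $D_y$ whose new traces all include $a$.

Suppose that $t\notin B_a$ for some $a\in M$. Since $\Sigma$ is stationary, there is $K\in\dom(\Sigma)\cap M$ with $p,a\in K$ and $K\cap X\in\Sigma(N)$. Then $s=p^\frown K$ has no extension in $D_t$.

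Otherwise, fix a regular $\mu$ with $\mathcal P(\P),H(\theta)\in H(\mu)\in M$. Let $\cS$ consist of the pairs $(K\cap X,z)$ such that $K\prec H(\mu)$ is countable, $X,T^*,\P,p,\vec D\in K$, and $z\in T^*_{\delta_K}$ lies in $B_a$ for all finite $a\subseteq K\cap X$. Then $\cS\in N$, and $M\cap H(\mu)$ witnesses that $(N\cap X,t)\in\cS$. So there are such $K,z\in M$ with $K\cap X\in\Sigma(N)$ and $z<t$. Choose a finite $a\subseteq K\cap X$ with $[a,K\cap X]\subseteq\Sigma(N)$. Lemma~\ref{lem:reflect} for $K$ gives $y\in B_a\cap K$ with $y\R z$, and so $y\R t$. A witness $s\in K$ to $y\in B_a$ has its new traces in $[a,K\cap X]$. This proves the claim.

Starting from any $p\in M$, apply the claim to the countably many tasks in turn. For each $u\in N$, the dense set $\{s:u\in s(\alpha_s)\}$ occurs as a constant family. So the resulting chain of models has union $N$, and placing $N$ on top gives a condition $q$. By the claim, $q$ satisfies the hypothesis of Lemma~\ref{lem:test}.
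\end{proof}

\section{Open Graph Axiom}\label{sec:oga}

We now derive $\OGA$ from $\PFA(T^*)$. A set of vertices of a graph is \emph{independent} if it spans no edge, and \emph{countably chromatic} if it is a countable union of independent sets.

\begin{definition}
$\OGA$ says that if $X$ is a separable metric space and $E\subseteq X^2$ is open, symmetric and irreflexive, then the graph $(X,E)$ is countably chromatic or has an uncountable clique.
\end{definition}

Fix such a graph that is not countably chromatic, together with a countable base. After deleting all countably chromatic basic open sets, we may assume that no nonempty open set is countably chromatic. Write $E(x)$ for the open set of neighbours of $x$. Call $x$ \emph{generic over} a model $K$ if $x$ lies in no independent set belonging to $K$. Since $K$ is countable, every nonempty open set contains such a point.

The next lemma is a form of Todorcevic's familiar induction for open graphs \cite{To89,To14}.

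\begin{lemma}\label{lem:box}
Let $(x_0,\dots,x_{n-1})\in W\subseteq X^n$, where the $x_i$ are pairwise adjacent. Suppose that each $x_i$ is generic over a model $K_i$ containing $W,x_0,\dots,x_{i-1}$. Then there are basic open sets $V_0,\dots,V_{n-1}\subseteq\bigcap_{j<n}E(x_j)$ whose product meets $W$.
\end{lemma}

\begin{proof}
We choose $V_{n-1},\dots,V_0$ in this order, so that $W$ meets
\[
\{x_0\}\times\dots\times\{x_{i-1}\}\times V_i\times\dots\times V_{n-1}.
\]
For $i=n$ this is the hypothesis. To choose $V_i$, take a basic open $U$ with $x_i\in U\subseteq\bigcap_{j\ne i}E(x_j)$. Let $Z$ be the set of $z\in U$ such that $W$ meets
\[
\{x_0\}\times\dots\times\{x_{i-1}\}\times\{z\}\times V_{i+1}\times\dots\times V_{n-1}.
\]
Then $x_i\in Z\in K_i$. The points of $Z$ with no neighbour in $Z$ form an independent set in $K_i$, so $x_i$ has a neighbour $z\in Z$. Take a basic open $V_i$ with $z\in V_i\subseteq U\cap E(x_i)$.
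\end{proof}

\begin{theorem}\label{thm:oga}
$\PFA(T^*)$ implies $\OGA$.
\end{theorem}

\begin{proof}
We use Todorcevic's side condition poset (see \cite{To14}). A condition is a finite set $\{(N_i,x_i):i<n\}$, where $x_i$ is generic over the model $N_i$, and where $(N_i,x_i)\in N_j$ and $x_i\in E(x_j)$ for $i<j$. The order is reverse inclusion.

By Lemma~\ref{lem:box} with $W=X^n$, the common neighbours of the vertices of a condition $p$ form a nonempty open set. So, given models $N$ and $K$ with $p\in N\in K$, there is $x$ \emph{generic over $K$}, hence over $N$, such that $p\cup\{(N,x)\}$ is a condition. In particular, for each $\alpha<\omega_1$ the conditions having a model that contains $\alpha$ are dense. The vertices appearing in a filter that meets these dense sets form an uncountable clique. It remains to prove $T^*$-properness.

Given $p\in M$, let $N=M\cap H(\theta)$, take a model $K$ with $N\in K$, and let $q=p\cup\{(N,x)\}$ with $x$ generic over $K$. Let $(\vec D,t,R)$ be a task and let $r\le q$ be in $D_t$. Put $\bar r=r\cap M$, and list $r\setminus\bar r$ increasingly as $(N_i,x_i)$ for $i<n$. Thus $(N_0,x_0)=(N,x)$. For $y\in T^*$ let
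\[
W_y=\bigl\{(z_i)_{i<n}\in X^n:\bar r\cup\{(N'_i,z_i):i<n\}\in D_y\text{ for some models }N'_i\bigr\}.
\]
Then $(x_i)_{i<n}\in W_t$. By \eqref{eq:next}, $W_t$ belongs to each of $K,N_1,\dots,N_{n-1}$. Lemma~\ref{lem:box}, applied with these models, gives basic open sets $V_i\subseteq\bigcap_{j<n}E(x_j)$ whose product $V$ meets $W_t$.

Since $V\in M$, Lemma~\ref{lem:reflect} gives $y\R t$ such that $V$ meets $W_y$. By elementarity this is witnessed by some $s\in D_y\cap M$. Now $\bar r\subseteq s\subseteq N_0$, and every vertex of $s\setminus\bar r$ lies in some $V_i$, so it is adjacent to every $x_j$. Hence $s\cup r$ is a condition, and Lemma~\ref{lem:test} applies.
\end{proof}

\section{Club isomorphisms}\label{sec:club}

An Aronszajn tree is \emph{normal} if it has a root, nodes of limit height are determined by their predecessors, and each node has infinitely many extensions on every higher level. It is \emph{special} if some map from it to $\omega$ is one-to-one on chains. Trees $S$ and $U$ are \emph{club-isomorphic} if $S\res C\cong U\res C$ for some club $C$.

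The poset below is due to Abraham and Shelah \cite{AS85}. The use of the specializing map comes from \cite{MP}, and the amalgamation is as in \cite{Kr25}.

\begin{theorem}\label{thm:special}
Under $\PFA(T^*)$, any two normal special Aronszajn trees $S$ and $U$ are club-isomorphic.
\end{theorem}

\begin{proof}
Take $S$ and $U$ disjoint, and let $g:S\cup U\to\omega$ specialize both. A condition is a pair $p=(A_p,f_p)$, where $A_p$ is a finite set of countable limit ordinals and $f_p$ is a finite, one-to-one, height-preserving partial function from $S\res A_p$ to $U\res A_p$. We require that $(a\res\gamma,b\res\gamma)\in f_p$ whenever $(a,b)\in f_p$ and $\gamma\in A_p\cap\hht(a)$. The order is reverse inclusion in both coordinates.

Any limit ordinal above $A_p$ can be added to $A_p$. Any $a\in S\res A_p$ can be added to $\dom(f_p)$: go through its restrictions to levels in $A_p$ in increasing order, and send each missing one to an unused node above the image of the previous one, if there is one. The same holds for the range. For a limit $\beta\notin A_p$, try to add $\beta$ together with the restrictions to $\beta$ of the higher pairs of $f_p$. This fails only if two of those pairs, restricted to $\beta$, agree in exactly one coordinate. By normality the same then happens on all levels in some interval $(\alpha,\beta]$, and no extension of $p$ uses such a level. So a filter $G$ meeting $\aleph_1$ suitable dense sets gives a club $C=\bigcup_{p\in G}A_p$ and an isomorphism $\bigcup_{p\in G}f_p:S\res C\to U\res C$.

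For $T^*$-properness, let $p\in M$, $\delta=\delta_M$ and $q=(A_p\cup\{\delta\},f_p)$. Let $(\vec D,t,R)$ be a task and let $r\le q$ be in $D_t$. Let $\bar r$ be the part of $r$ below $\delta$, and let $(a_i,b_i)$ for $i<n$ be the pairs of $f_r$ on level $\delta$. Choose $\alpha<\delta$ such that the nodes $a_i\res\alpha$ and $b_i\res\alpha$ are all distinct. The \emph{type} of a node $a$ above level $\alpha$ is $(a\res\alpha,g(a))$. Let $Z$ be the set of conditions $s$ for which there is $\beta>\alpha$ in $A_s$ such that:
\begin{itemize}
\item the part of $s$ below $\beta$ is $\bar r$;
\item the pairs of $f_s$ on level $\beta$ can be listed as $(a'_i,b'_i)$ for $i<n$, where $a'_i$ and $b'_i$ have the types of $a_i$ and $b_i$.
\end{itemize}
Then $r\in Z\in M$, so Lemma~\ref{lem:reflect} gives $y\R t$ and $s\in D_y\cap Z\cap M$. We have $a'_i\not<a_j$ and $b'_i\not<b_j$ for all $i,j$: compare the restrictions to $\alpha$ if $i\ne j$, and the values of $g$ if $i=j$. Every pair of $f_s$ of height at least $\beta$ extends some $(a'_i,b'_i)$. Therefore
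\[
f_s\cup f_r\cup\{(a_i\res\gamma,b_i\res\gamma):i<n,\ \gamma\in A_s\setminus\beta\}
\]
is a one-to-one function. It is closed under restriction to levels in $A_s\cup A_r$, so it gives a common extension of $s$ and $r$. Lemma~\ref{lem:test} applies.
\end{proof}

\subsection{Almost Suslin trees that are not club-isomorphic}

Write $S+U$ for the disjoint union of two trees, and $S\otimes U$ for the tree of pairs of nodes of equal height. We use Jensen's theorem that $\diamondsuit$ gives normal Suslin trees $S$ and $U$ with $S\otimes U$ Suslin. They are obtained from two disjoint cones of a free Suslin tree; see \cite{DJ} or \cite[Section 2]{AS93}. Suslin trees with special product appear in \cite{AS93}, and the forcing argument by which we get them is that of \cite[Theorem 3.4]{Kr25}.

\begin{theorem}\label{thm:moore}
Assume $\diamondsuit$ and that there is a supercompact cardinal. Then there are normal Suslin trees $S$ and $U$ such that, in some forcing extension, $\PFA(S+U)$ holds and $S$ and $U$ are almost Suslin but not club-isomorphic.
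\end{theorem}

\begin{proof}
Take $S$ and $U$ as above, and let $\P$ be the poset of Theorem~\ref{thm:bmr}(2) for $S\otimes U$. After forcing with $S$, the tree $U$ is still Suslin, so $S\otimes U$ is still Aronszajn and $\P$ is still ccc. Thus $S\times\P$ is ccc, which means that $S$ is Suslin in $V^\P$. By symmetry so is $U$. In $V^\P$, then, $T^*=S+U$ is Suslin and some map $g$ specializes $S\otimes U$. As $|\P|=\aleph_1$, the supercompact cardinal survives. Pass to the further extension given by Theorem~\ref{thm:con}.

There $S$ and $U$ are almost Suslin. If $C$ were a club and $h:S\res C\to U\res C$ an isomorphism, then $a\mapsto g(a,h(a))$ would partition $S\res C$ into countably many antichains. One of them would be stationary, a contradiction.
\end{proof}

The $\diamondsuit$ construction of \cite[Theorem 4.9]{MP} is thus not needed for Moore's question, and we do not reprove it.

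\section{Concluding remarks and questions}

The set mapping in Theorem~\ref{thm:notmrp} is of the kind used to derive Moore's principle Measuring from $\MRP$ (see \cite{AK}). Which of the other set mappings used in applications of $\MRP$ are $T^*$-stationary? By Proposition~\ref{prop:weakmrp}, the corresponding applications remain available under $\PFA(T^*)$.

Miyamoto and Yorioka \cite{MY} proved that $\MRP$ does follow from $\PFA(S)$, the axiom for proper posets that keep a coherent Suslin tree $S$ Suslin. So $\MRP$ alone does not exclude almost Suslin trees. Does $\MRP$ together with Suslin's Hypothesis exclude them?

\end{document}
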